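\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\claim#1.{\noindent{\bf #1.}}
\def\QED{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Decay for sublinear fractional Choquard equations:\\ a proof with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gallo's theorem on the decay of positive, radially decreasing solutions of
$$(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{on $\R^N$},$$
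where $f=F'$ is sublinear at the origin. Testing the equation with the dilations of one bump function gives two inequalities between $u(R)$ and $u(\lambda R)$, and these yield both the rate and the sharp constant. No regularity theory, comparison principle, viscosity solution or special function is used. The proof does not require $f$ to be H\"older continuous, and it also identifies the limiting constant when the rate is $|x|^{-N-2s}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq2$, $s\in(0,1)$, $\alpha\in(0,N)$ and $\mu>0$. We are concerned with the behaviour at infinity of positive solutions of
\begin{equation}\label{eq_main}
(-\Delta)^s u+\mu u=\big(I_\alpha*F(u)\big)f(u)\quad\hbox{on $\R^N$},
\end{equation}
where $F'=f$ and $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential, with $C_{N,\alpha}=\frac{\Gamma((N-\alpha)/2)}{2^\alpha\pi^{N/2}\Gamma(\alpha/2)}$. Equations of this kind appear in models of boson stars \cite{FJL}. The model case is
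\begin{equation}\label{eq_power}
(-\Delta)^s u+\mu u=\big(I_\alpha*|u|^r\big)|u|^{r-2}u\quad\hbox{on $\R^N$}.
\end{equation}

For $s=1$ and $r<2$, Moroz and Van Schaftingen \cite{MS0} showed that ground states are asymptotic to a multiple of $|x|^{-\frac{N-\alpha}{2-r}}$. They obtained the corresponding lower bound for supersolutions in \cite{MS1}, and \cite[Section 2]{XZZ} contains a recent treatment of all positive solutions. For $s\in(0,1)$ and $r\geq2$ the rate is $|x|^{-N-2s}$, by D'Avenia, Siciliano and Squassina \cite{DSS}; Cingolani, Gallo and Tanaka \cite{CGT} extended this to general nonlinearities. The remaining case was settled by Gallo \cite{Gal} (see also \cite{GalT}), who found that the slower of the two rates prevails. Set
\begin{equation}\label{eq_beta}
\gamma:=\frac{N-\alpha}{2-r},\qquad \beta:=\min\{\gamma,N+2s\},\qquad r^*:=\frac{N+\alpha+4s}{N+2s},
\end{equation}
so that $\gamma<N+2s$ exactly when $r<r^*$.

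\begin{Theorem}[\cite{Gal}]\label{thm_power}
Let $r\in[\frac{N+\alpha}{N},2)$ and let $u\in H^s(\R^N)$ be a positive, radially symmetric and nonincreasing weak solution of \eqref{eq_power}. Then
$$0<\liminf_{|x|\to\infty}|x|^\beta u(x)\leq\limsup_{|x|\to\infty}|x|^\beta u(x)<\infty .$$
If $r<r^*$, then $|x|^\beta u(x)\to\big(C_{N,\alpha}\norm{u}_r^r/\mu\big)^{\frac1{2-r}}$ as $|x|\to\infty$.
\end{Theorem}

Our purpose is to give an elementary proof of this result and of its version for general $f$, Theorem \ref{thm_main} below, which is the main theorem of \cite{Gal}.

The proof in \cite{Gal} adapts the scheme of \cite{MS0}. It starts from the boundedness, integrability and continuity of $u$, and compares $u$ and $u^{2-r}$ with solutions of linear exterior problems. In the fractional setting this calls for existence and comparison results in both the weak and the viscosity sense, a chain rule inequality for concave powers, and barriers whose fractional Laplacians are hypergeometric functions.

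Here we average the equation over the annulus $\{R<|x|<\lambda R\}$ against a bump function. By monotonicity, the average of $u$ lies between $u(\lambda R)$ and $u(R)$. The fractional Laplacian falls on the bump and, by scaling, contributes at most a multiple of $R^{-N-2s}\int_{B_R}u$. What remains is a pair of scalar inequalities (Lemma \ref{lem_test}). One gives the upper bound by absorption, the other gives the lower bound by iteration, and the sharp constant appears as $\lambda\to1$.

Several ingredients are borrowed. Rescaled test functions are a classical tool, see Mitidieri and Pohozaev \cite{MP} and, for the fractional Laplacian, Bonforte and V\'azquez \cite{BV}. The first step of Lemma \ref{lem_riesz} is a pointwise form of the Brezis--Kato smallness argument \cite{BK}, which was applied to Choquard equations in \cite{MS2,CGT}. Its second step is the usual splitting of the Riesz potential, as in \cite[Lemma 6.2]{MS0}. No result of these papers is needed in the proofs.

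\medskip

Section \ref{sec_general} states the general theorem. Section \ref{sec_prelim} contains the two basic inequalities, and Section \ref{sec_est} the asymptotics of the Riesz term. The upper and lower bounds are proved in Sections \ref{sec_above} and \ref{sec_below} and put together in Section \ref{sec_proofs}.

\section{Comments and generalizations}\label{sec_general}

The standing assumptions on the nonlinearity are those of \cite{Gal}:
\begin{itemize}
\item[(f1)] $f\in C(\R,\R)$ and $F(t)=\int_0^tf$;
\item[(f2)] $|tf(t)|\leq C\big(|t|^{\frac{N+\alpha}{N}}+|t|^{\frac{N+\alpha}{N-2s}}\big)$ for all $t\in\R$.
\end{itemize}
For a given $r\in[\frac{N+\alpha}{N},2)$ we also consider the one-sided conditions
\begin{itemize}
\item[(f3)] for some $\overline C>0$, $|f(t)|\leq\overline C\,t^{r-1}$ for all small $t>0$;
\item[(f4)] for some $\underline C>0$, $f(t)\geq\underline C\,t^{r-1}$ for all small $t>0$.
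\end{itemize}

\begin{Theorem}\label{thm_main}
Assume \textnormal{(f1)--(f2)}, and let $u\in H^s(\R^N)$ be a positive, radially symmetric and nonincreasing weak solution of \eqref{eq_main}. Then $F(u)\in L^1(\R^N)$. Set $A:=C_{N,\alpha}\int_{\R^N}F(u)$, let $r\in[\frac{N+\alpha}{N},2)$ and let $\beta$ be given by \eqref{eq_beta}.
\begin{itemize}
\item[\textnormal{(i)}] If \textnormal{(f3)} holds, then $\limsup_{|x|\to\infty}|x|^\beta u(x)<\infty$.
\item[\textnormal{(ii)}] If \textnormal{(f4)} holds and $A>0$, then $\liminf_{|x|\to\infty}|x|^\beta u(x)>0$.
\item[\textnormal{(iii)}] If $f(t)/t^{r-1}\to c_0\in(0,\infty)$ as $t\to0^+$, $A>0$ and $r<r^*$, then
$$\lim_{|x|\to\infty}|x|^{\frac{N-\alpha}{2-r}}u(x)=\Big(\frac{c_0A}{\mu}\Big)^{\frac1{2-r}}.$$
\end{itemize}
\end{Theorem}

This is \cite[Theorem 2.3]{Gal}, without the H\"older continuity of $f$ in (ii) and (iii), and without requiring $f$ to be an exact power near $0$ in (iii). For $r\geq r^*$ only two-sided bounds are given in \cite{Gal}. Our argument provides the limit in that range too.

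\begin{Proposition}\label{prop_limit}
In Theorem \ref{thm_main}\,\textnormal{(iii)}, replace $r<r^*$ by $r\geq r^*$. Then $|x|^{N+2s}u(x)$ converges, as $|x|\to\infty$, to the unique positive root $\ell$ of
$$\mu\ell=\theta\,c_0A\,\ell^{\,r-1}+C_{N,s}\norm{u}_1 .$$
Here $\theta=1$ if $r=r^*$, $\theta=0$ if $r>r^*$, and $C_{N,s}$ is the constant in \eqref{eq_lap}.
\end{Proposition}

\begin{Remark}\rm
We add three comments on the comparison with \cite{Gal}.
\begin{itemize}
\item In the statement of \cite[Theorem 2.3]{Gal}, the limits in (i) and (ii) are both written as elements of $(0,+\infty)$. What is proved there (Propositions 5.1 and 6.3) is finiteness in (i) and positivity in (ii), and the inequalities (f3), (f4) cannot give more separately. Indeed, take $N\geq3$ and a positive, radially decreasing ground state of \eqref{eq_power} with exponent $\tilde r\in(\frac{N+\alpha}N,r^*)$, which exists by \cite{DSS}. For $r<\tilde r$, (f3) holds and $|x|^\beta u\to0$ by Theorem \ref{thm_power}. For $r>\tilde r$, (f4) holds and $|x|^\beta u\to\infty$. When the hypotheses of (i) and (ii) hold together, both limits do lie in $(0,+\infty)$.
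\item The proof in \cite{Gal} uses $u\in L^1(\R^N)$, quoted from \cite[Theorem 1.2]{CGT}. For $r=\frac{N+\alpha}{N}$, however, any solution as in (ii) satisfies $u\geq c|x|^{-N}$ at infinity and is not integrable. We therefore do not use that result, and prove directly that $F(u)\in L^1(\R^N)$.
\item Radial monotonicity is essential to our method. We do not treat the variants for non-monotone solutions or for $s=1$ indicated in \cite[Remark 2.4 and Theorem 2.6]{Gal}.
\end{itemize}
\end{Remark}

\section{Preliminaries}\label{sec_prelim}

\subsection{Definitions and notations}

The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. For $\varphi\in C_c^\infty(\R^N)$ it is given by
\begin{equation}\label{eq_lap}
(-\Delta)^s\varphi(x)=C_{N,s}\,{\rm P.V.}\!\int_{\R^N}\frac{\varphi(x)-\varphi(y)}{|x-y|^{N+2s}}\,dy
\end{equation}
with a constant $C_{N,s}>0$, see \cite[Proposition 3.3]{DPV}.

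From now on $f$ satisfies (f1)--(f2) and $u$ is as in Theorem \ref{thm_main}. We write $u(t)$, $t>0$, for its nonincreasing radial profile, $B_R$ for the ball of radius $R$ centred at $0$, and
$$V:=I_\alpha*F(u),\qquad g:=Vf(u),\qquad q:=r-1\in(0,1).$$
Notice that $\gamma(1-q)=N-\alpha$ and $N\leq\beta\leq\gamma$.

Since $u(t)^2|B_t\setminus B_{t/2}|\leq\int_{|y|>t/2}u^2$, we have
\begin{equation}\label{eq_L2}
u(t)=o(t^{-N/2})\quad\hbox{as $t\to\infty$}.
\end{equation}
Outside $B_1$ we have $u\leq u(1)$, so (f2) gives
\begin{equation}\label{eq_growth}
|f(u)|\leq Cu^{\frac\alpha N},\qquad|F(u)|\leq Cu^{1+\frac\alpha N}\qquad\hbox{on $\R^N\setminus B_1$}.
\end{equation}
Moreover $F(u)\in L^1(B_1)$, by (f2) and the Sobolev embedding. Consequently $V$ and $g$ are well defined and locally bounded on $\R^N\setminus\{0\}$. By Plancherel's theorem, the weak formulation of \eqref{eq_main} implies
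\begin{equation}\label{eq_weak}
\int_{\R^N}u\,\big((-\Delta)^s\varphi+\mu\varphi\big)=\int_{\R^N}g\,\varphi\qquad\hbox{for all $\varphi\in C_c^\infty(\R^N\setminus\{0\})$}.
\end{equation}
We use the equation only in this form.

\subsection{The test function}

For $\lambda\in(1,2]$ and $R>0$, set
$$\Omega_R:=\{R<|x|<\lambda R\},\qquad T(R):=R^{-N-2s}\int_{B_R}u .$$

\begin{Lemma}\label{lem_test}
There are $c,C>0$, depending only on $N,s,\lambda$, such that for all $R>0$
\begin{align}
\mu\,u(\lambda R)&\leq\sup_{\Omega_R}g+C\,T(R),\label{eq_U}\\
(\mu+CR^{-2s})\,u(R)&\geq\inf_{\Omega_R}g+c\,T(R).\label{eq_L}
\end{align}
\end{Lemma}

\claim Proof.
Fix $\varphi\in C_c^\infty(\Omega_1)$ with $\varphi\geq0$ and $\int\varphi=1$, and let $\psi:=(-\Delta)^s\varphi$. This function is bounded and continuous, and by \eqref{eq_lap}
\begin{equation}\label{eq_psi}
\psi(x)=-C_{N,s}\int_{\Omega_1}\frac{\varphi(y)}{|x-y|^{N+2s}}\,dy\qquad\hbox{for $x\notin\Omega_1$}.
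\end{equation}
Hence $\psi\in L^1(\R^N)$, and $\psi\leq-c<0$ on $B_1$. Choosing $\varphi_R:=R^{-N}\varphi(\cdot/R)$ in \eqref{eq_weak} we get
\begin{equation}\label{eq_id}
\mu\int u\varphi_R+R^{-N-2s}J(R)=\int g\varphi_R,\qquad J(R):=\int u(x)\psi(x/R)\,dx .
\end{equation}
The average $\int u\varphi_R$ lies between $u(\lambda R)$ and $u(R)$, and $\int g\varphi_R$ lies between the infimum and the supremum of $g$ on $\Omega_R$. Splitting $J(R)$ at $|x|=R$, and using $u\leq u(R)$ outside $B_R$, we find
$$-\norm{\psi}_\infty\int_{B_R}u-\norm{\psi}_1R^Nu(R)\leq J(R)\leq-c\int_{B_R}u+\norm{\psi}_1R^Nu(R).$$
The right inequality gives \eqref{eq_L}. The left one gives \eqref{eq_U}, because $|B_R|\,u(R)\leq\int_{B_R}u$.
\QED

\section{Some preliminary estimates}\label{sec_est}

The next lemma turns \eqref{eq_U} into a power bound. Given $b\in[\frac N2,N+2s]$ and $\tau>0$, set
$$w(t):=t^{-b}+\tau t^{-N/2},\qquad M:=\sup_{t\geq1}\frac{u(t)}{w(t)} .$$
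The term containing $\tau$ only serves to make $M$ finite, which it is by \eqref{eq_L2}.

\begin{Lemma}\label{lem_absorb}
Suppose that for each $\eps>0$ there are $K,\rho\geq1$, independent of $\tau$, such that
\begin{equation}\label{eq_absorb}
|g(x)|\leq(K+\eps M)\,w(|x|)\qquad\hbox{for $|x|\geq\rho$}.
\end{equation}
Then $u(t)=O(t^{-b})$ as $t\to\infty$.
\end{Lemma}

\claim Proof.
Enlarging $\rho$, we may assume $\int_{|y|>\rho}|y|^{-N-2s}dy\leq\eps$. Let $R\geq\rho$. Since $t^{N+2s}w(t)$ is nondecreasing, we have $R^{-N-2s}u(y)\leq Mw(R)|y|^{-N-2s}$ for $\rho\leq|y|\leq R$. Also $R^{-N-2s}\leq w(R)$. Therefore
$$T(R)\leq\Big(\int_{B_\rho}u+\eps M\Big)w(R).$$
Insert this and \eqref{eq_absorb} in \eqref{eq_U} with $\lambda=2$. As $w$ is decreasing and $w(R)\leq2^{N+2s}w(2R)$, we obtain
$$u(2R)\leq C_0\Big(K+\int_{B_\rho}u+\eps M\Big)w(2R)\qquad\hbox{for $R\geq\rho$},$$
with $C_0=C_0(N,s,\mu)$. On $[1,2\rho]$ we have $u/w\leq u(1)(2\rho)^b$. The choice $\eps=\frac1{2C_0}$ thus gives $M\leq K'+\frac12M$, with $K'$ independent of $\tau$. Hence $u\leq2K'w$ on $[1,\infty)$, and we let $\tau\to0$.
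\QED

\begin{Lemma}\label{lem_riesz}
We have $F(u)\in L^1(\R^N)$ and $|x|^{N-\alpha}V(x)\to A$ as $|x|\to\infty$.
\end{Lemma}

\claim Proof.
\emph{Step 1.} Since $\alpha<N$, we can fix $b$ with
$$\frac N2<\frac{N^2}{N+\alpha}<b<N-\frac\alpha2 .$$
We check \eqref{eq_absorb} for this $b$. Given $\eta>0$, by \eqref{eq_L2} and \eqref{eq_growth} there is $\rho\geq1$, independent of $\tau$, such that for $|y|\geq\rho$
$$|f(u(y))|\leq\eta|y|^{-\alpha/2},\qquad|F(u(y))|\leq\eta|y|^{-\alpha/2}u(y)\leq\eta M|y|^{-\alpha/2}w(|y|).$$
For $\alpha<\sigma<N$ the convolution $I_\alpha*|\cdot|^{-\sigma}$ is finite away from $0$, so by scaling it is a multiple of $|x|^{\alpha-\sigma}$. Using this with $\sigma=b+\frac\alpha2$ and $\sigma=\frac{N+\alpha}2$ we get, for $|x|\geq2\rho$,
$$|V(x)|\leq C|x|^{\alpha-N}\int_{B_\rho}|F(u)|+C\eta M|x|^{\alpha/2}w(|x|),$$
where $C$ depends only on $N,\alpha,b$. Multiply by $|f(u(x))|\leq\eta|x|^{-\alpha/2}$ and note that $|x|^{\alpha/2-N}\leq w(|x|)$. The result is $|g|\leq(K_\eta+C\eta^2M)w$ for $|x|\geq2\rho$, which is \eqref{eq_absorb}. Thus $u(t)=O(t^{-b})$.

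\emph{Step 2.} By \eqref{eq_growth}, $|F(u(y))|\leq C|y|^{-d}$ for $|y|\geq1$, where $d:=b\,\frac{N+\alpha}N>N$. So $F(u)\in L^1(\R^N)$. Write
$$|x|^{N-\alpha}V(x)=C_{N,\alpha}\int_{\R^N}\Big(\frac{|x|}{|x-y|}\Big)^{N-\alpha}F(u(y))\,dy .$$
The region $|x-y|<|x|/2$ contributes $O(|x|^{N-d})$, which tends to $0$. On its complement the integrand is bounded by $2^{N-\alpha}|F(u(y))|$, so that part tends to $A$ by dominated convergence.
\QED

\section{Estimate from above}\label{sec_above}

\begin{Proposition}\label{prop_above}
Assume \textnormal{(f3)}. Then $\Lambda:=\limsup_{t\to\infty}t^\beta u(t)$ is finite. If $r<r^*$, then $\Lambda\leq(\overline C|A|/\mu)^{\frac1{1-q}}$.
\end{Proposition}

\claim Proof.
By Lemma \ref{lem_riesz} and (f3),
\begin{equation}\label{eq_g_above}
|g(x)|\leq\big(\overline C|A|+o(1)\big)|x|^{\alpha-N}u(x)^q\qquad\hbox{as $|x|\to\infty$}.
\end{equation}
Take $b=\beta$ in Lemma \ref{lem_absorb}. Since $\beta(1-q)\leq N-\alpha$, we have $t^{\alpha-N}\leq w(t)^{1-q}$ for $t\geq1$. Hence $|g|\leq CM^qw$ outside a ball, with the constant and the ball independent of $\tau$. As $q<1$, we have $CM^q\leq K_\eps+\eps M$. So \eqref{eq_absorb} holds and $\Lambda<\infty$.

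Let now $r<r^*$, so that $N\leq\beta=\gamma<N+2s$. Then $u(t)=O(t^{-N})$, whence $R^\gamma T(R)=O(R^{\gamma-N-2s}\log R)\to0$. Put $a(t):=t^\gamma u(t)$. Multiplying \eqref{eq_U} by $R^\gamma$ and using \eqref{eq_g_above}, we find
$$\mu\lambda^{-\gamma}a(\lambda R)\leq\big(\overline C|A|+o(1)\big)a(R)^q+o(1)\qquad\hbox{as $R\to\infty$}.$$
Thus $\mu\lambda^{-\gamma}\Lambda\leq\overline C|A|\Lambda^q$, and we conclude by letting $\lambda\to1$.
\QED

\section{Estimate from below}\label{sec_below}

\begin{Proposition}\label{prop_below}
Assume \textnormal{(f4)} and $A>0$. Then
$$\liminf_{t\to\infty}t^{N+2s}u(t)>0\qquad\hbox{and}\qquad\liminf_{t\to\infty}t^\gamma u(t)\geq(\underline CA/\mu)^{\frac1{1-q}}.$$
\end{Proposition}

\claim Proof.
Fix $\lambda\in(1,2]$. By Lemma \ref{lem_riesz}, (f4) and monotonicity,
\begin{equation}\label{eq_g_below}
\inf_{\Omega_R}g\geq\big(\underline CA-o(1)\big)(\lambda R)^{\alpha-N}u(\lambda R)^q\qquad\hbox{as $R\to\infty$}.
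\end{equation}
So, for large $R$, both terms on the right of \eqref{eq_L} are positive, and we may keep either one. Keeping the second, with $T(R)\geq R^{-N-2s}\int_{B_1}u$, proves the first claim.

Now keep the first. Let $a(t):=t^\gamma u(t)$ and $0<\kappa<\lambda^{-\gamma}\underline CA/\mu$. By \eqref{eq_L} and \eqref{eq_g_below} there is $R_0\geq1$ such that
$$a(R)\geq\kappa\,a(\lambda R)^q\qquad\hbox{for all $R\geq R_0$}.$$
Iterate $n$ times. The first claim gives $a(t)\geq c\,t^{-N-2s}$ for $t\geq1$, so
$$a(R)\geq\kappa^{1+q+\dots+q^{n-1}}a(\lambda^nR)^{q^n}\geq\kappa^{1+q+\dots+q^{n-1}}\big(c\,(\lambda^nR)^{-N-2s}\big)^{q^n}.$$
The last factor tends to $1$ as $n\to\infty$, because $nq^n\to0$. Hence $a(R)\geq\kappa^{\frac1{1-q}}$ for all $R\geq R_0$. The second claim follows, since $\lambda$ and $\kappa$ can be chosen with $\kappa$ arbitrarily close to $\underline CA/\mu$.
\QED

\section{Proofs of the main theorems}\label{sec_proofs}

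\claim Proof of Theorem \ref{thm_main}.
Lemma \ref{lem_riesz} gives $F(u)\in L^1(\R^N)$, Proposition \ref{prop_above} gives (i), and Proposition \ref{prop_below} gives (ii). In (iii), conditions (f3) and (f4) hold with $\overline C$ and $\underline C$ arbitrarily close to $c_0$, so the bounds in the two propositions match.
\QED

\claim Proof of Theorem \ref{thm_power}.
Take $f(t)=\sqrt r\,|t|^{r-2}t$. Then $F(t)=|t|^r/\sqrt r$, equation \eqref{eq_main} becomes \eqref{eq_power}, and $c_0A=C_{N,\alpha}\norm{u}_r^r>0$. Condition (f2) was used only to obtain \eqref{eq_growth} and $F(u)\in L^1(B_1)$. Here these follow from $r\geq\frac{N+\alpha}N$, and from $r<2$ with $u\in L^2(\R^N)$. So the conclusions of Theorem \ref{thm_main} apply.
\QED

We end with the complement for $r\geq r^*$, which plays no role in the proofs above.

\medskip

\claim Proof of Proposition \ref{prop_limit}.
Now $\beta=N+2s$. Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $t^\beta u(t)$. By Theorem \ref{thm_main}, $0<\ell_-\leq\ell_+<\infty$, and in particular $u\in L^1(\R^N)$. Set $P:=C_{N,s}\norm{u}_1$. By dominated convergence $-J(R)\to-\psi(0)\norm{u}_1$, and this number lies in $[\lambda^{-\beta}P,P]$ by \eqref{eq_psi}. Moreover
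$$|x|^\beta g(x)=\big(c_0A+o(1)\big)\,|x|^{(\beta-\gamma)(1-q)}\big(|x|^\beta u(x)\big)^q,\qquad |x|^{(\beta-\gamma)(1-q)}\to\theta .$$
Multiplying \eqref{eq_id} by $R^\beta$ and letting $R\to\infty$, we obtain
$$\mu\lambda^{-\beta}\ell_+\leq\theta c_0A\,\ell_+^q+P,\qquad\mu\ell_-\geq\lambda^{-\beta}\big(\theta c_0A\,\ell_-^q+P\big).$$
Let $\lambda\to1$. The function $h(t):=\theta c_0A\,t^{q-1}+P/t$ is strictly decreasing, and we have shown that $h(\ell_-)\leq\mu\leq h(\ell_+)$. Hence $\ell_-=\ell_+$, and this value is the unique solution of $h(\ell)=\mu$.
\QED

\end{document}
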